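# A UNIVERSAL LAW FOR THE THERMAL CONDUCTIVITY OF MOLECULAR CRYSTALS WITH ORIENTATIONAL DISORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal conductivity $\kappa(T)$ of orientational glasses has been analyzed within the Wigner transport theory, with quantum statistics and an arbitrary vibrational spectrum. The soft potential curve and the dependence $A/T+C$ are shown to be particular cases of one law valid at all temperatures: $T\kappa(T)$ is a completely monotone function of $T^{-2}$. The law is proved for phonon-phonon rates linear in $T$, and for quantum three-phonon rates above an explicit disorder threshold. A weaker form holds at arbitrarily weak disorder. The law forces every maximum to be smeared: its curvature in logarithmic coordinates cannot exceed the sharp bound $1.84\ldots$, and its half-height temperatures differ by a factor greater than 6. In the classical Peierls–Boltzmann regime, $A/T+C$ is derived with the best possible error estimate. The published fits for four orientational glasses pass the resulting parameter-free tests, while that for freon 112 does not.

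## 1. Introduction

An orientational glass is a molecular solid with a periodic lattice and frozen random orientations of the molecules. Its thermal conductivity has features of both crystals and amorphous solids. Krivchikov *et al.* [1] compared six such glasses, measured in [2–6], and found two common regularities. Below about 7 K, $\kappa(T)$ follows the soft potential model [7]. At high temperatures, it passes through a smeared maximum and then falls as $A/T+C$. The second regularity is empirical, and the intermediate interval was described by power laws fitted separately for each substance.

Phonon transport and the diffusive transport of Allen and Feldman [8] have since been united in the Wigner [9, 10] and quasi-harmonic Green–Kubo [11] theories. These are evaluated numerically, one material at a time. Measurements on molecular crystals are currently described over the whole temperature range by a phenomenological six-parameter formula [12]. To our knowledge, it has not been established what restrictions on the shape of $\kappa(T)$ are common to all these solids, why the maximum must be smeared, or how accurate $A/T+C$ is. These questions are treated below.

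The mathematical tools are known. Positive integral representations were used to bound the conductivity of composites [13] and the diffusivity in flows [14], with a material parameter as the complex variable. Here, that variable is the temperature. The Laplace representation of $(y/\sinh y)^2$ is familiar in probability theory [15].

## 2. Materials

The substances of interest are those of [1]: protonated and deuterated ethanol, cyclohexanol, cyanocyclohexane, cyclohexene, and freon 112. No new measurements or simulations are reported. The derivation requires only the mechanisms of heat transfer and scattering, not the structure. Energies and rates are expressed in kelvins. The vibrational spectrum and matrix elements are taken to be independent of temperature.

In the single-mode relaxation approximation, the Wigner conductivity (Eqs. (1)–(4) of [10], after symmetrization) is

$$\kappa=\sum_{j,l}P_{jl}\,c\!\left(\frac{\varepsilon_j}{2T}\right)\frac{\Gamma_{jl}}{\Gamma_{jl}^2+(\varepsilon_j-\varepsilon_l)^2},\qquad c(y)=\frac{y^2}{\sinh^2y}.\tag{1}$$

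Here, $\varepsilon_j$ and $\Gamma_j$ are the mode energies and scattering rates, and $\Gamma_{jl}=(\Gamma_j+\Gamma_l)/2$. The constants $P_{jl}\ge0$ contain the squared velocity matrix elements. The terms with $j=l$ describe propagating phonons, and the others describe diffusive transfer. We use the more general form

$$\kappa(T)=\sum_i c(\varepsilon_i/2T)\,D_i(T).\tag{2}$$

It also covers the Allen–Feldman theory (constant $D_i$), a hopping contribution ($D_i\propto T$), and the classical limit ($c=1$). Sums may be integrals, and $0<\kappa(T)<\infty$ is assumed for all $T>0$.

The scattering rate is

$$\Gamma_j=b_j\tanh(\varepsilon_j/2T)+a_jT^{3/4}+\gamma_j+\Gamma_j^{\rm ph}(T),\tag{3}$$

with nonnegative coefficients. The first three terms describe tunneling states, classical relaxation, and scattering by quasilocal vibrations and static disorder. The soft potential curve of [1, 7] is the diagonal part of (1) for a Debye spectrum, with $\Gamma^{\rm ph}_j=0$ and

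$$b_j:a_j:\gamma_j=1.1\,\varepsilon_j:0.7\,\varepsilon_jW^{-3/4}:\varepsilon_j^4/(8W^3),$$

where $W$ is the soft-mode energy.

The phonon-phonon rate behind the $1/T$ law is $\Gamma_j^{\rm ph}\propto T$. We also treat the quantum three-phonon rate [16],

$$\Gamma_j^{\rm ph}=\int_0^{\varepsilon_j}\tilde G_j(x)\,[1+N(x)+N(\varepsilon_j-x)]\,dx+\int_0^{\Theta-\varepsilon_j}G_j(x)\,[N(x)-N(x+\varepsilon_j)]\,dx.\tag{4}$$

Here, $N(x)=(e^{x/T}-1)^{-1}$, and $\Theta$ is the top of the spectrum. The functions $\tilde G_j,G_j\ge0$ are the spectral densities of decay and coalescence.

## 3. Results and Discussion

### The universal law

Let $p\ge1$. A real function of $T>0$ will be said to be *of class $p$* if it continues analytically to the sector $|\arg T|<\pi/2p$ and has a nonnegative real part there. The classes grow with $p$ and are closed under positive linear combinations. The power $T^m$ is of class $p$ for $|m|\le p$. The functions $\tanh(\varepsilon/2T)$ and $\coth(\varepsilon/2T)$ are of class 1, because

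$$\operatorname{Re}\tanh(\xi+i\upsilon)=\frac{\sinh2\xi}{\cosh2\xi+\cos2\upsilon}.$$

Hence, rate (3) with $\Gamma_j^{\rm ph}\propto T$ is of class 1. Adding a four-phonon term $\propto T^2$ gives class 2.

**Result 1.** *Let all the rates in (1), or all the functions $D_i$ in (2), be of class $p$. Then $f=T^p\kappa$ is a completely monotone function of $w=T^{-2p}$:*

$$(-1)^m\,d^mf/dw^m\ge0,\qquad m=0,1,2,\ldots\tag{5}$$

*For $p=1$, this means that there is a positive measure $\mathcal A$ such that*

$$\boxed{\ \kappa(T)=\frac1T\int_0^\infty e^{-\theta^2/T^2}\,d\mathcal A(\theta)\quad\text{for all }T>0.\ }\tag{6}$$

*Proof.* A nonzero rate of class $p$ has a strictly positive real part in the open sector, by the minimum principle. For real $\Delta$, the function

$$\frac{\Gamma}{\Gamma^2+\Delta^2}=\frac12\left(\frac1{\Gamma+i\Delta}+\frac1{\Gamma-i\Delta}\right)$$

is therefore of class $p$. Thus, it suffices to consider (2).

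By Cauer's theorem [17], a function that is analytic with a nonnegative real part for $\operatorname{Re}\zeta>0$, and real for $\zeta>0$, is a positive mixture of the functions $(1+s^2)\zeta/(\zeta^2+s^2)$ with $0\le s\le\infty$. Applying it to each $D_i$ with $\zeta=T^p$ gives

$$\kappa(T)=\int c\!\left(\frac{\varepsilon}{2T}\right)\frac{(1+s^2)\,T^p}{T^{2p}+s^2}\,d\mu(\varepsilon,s),\qquad \mu\ge0.\tag{7}$$

By Euler's product for $\sinh y$, the integrand multiplied by $T^p$ equals

$$\frac{1+s^2}{1+s^2w}\ \prod_{k=1}^\infty\left(1+\frac{\varepsilon^2w^{1/p}}{4\pi^2k^2}\right)^{-2}.$$

The first factor, which is $1/w$ at $s=\infty$, is completely monotone. So is $(1+\lambda w^{1/p})^{-1}$ for $\lambda\ge0$, since the substitution $w\to w^{1/p}$ with $p\ge1$ preserves complete monotonicity. Products, positive mixtures, and finite pointwise limits also preserve it [18]. This proves (5). Bernstein's theorem states that completely monotone functions are exactly the Laplace transforms of positive measures [18], which gives (6). ∎

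Both regularities of [1] are contained in (6). The soft potential curve satisfies the hypothesis with $p=1$, and $A/T+C$ corresponds to

$$d\mathcal A=[A\,\delta(\theta)+2C/\sqrt\pi\,]\,d\theta .$$

The activated term $\kappa_0e^{-E/T}$ of [12] corresponds to $d\mathcal A=(2\kappa_0/\sqrt\pi)\,e^{-E^2/4\theta^2}d\theta$. The law also holds on the plateau and at the maximum, where several mechanisms act together.

### Quantum three-phonon scattering

The coalescence term in (4) freezes out at low temperatures and need not be of class 1. Disorder restores the required positivity under two assumptions:

1. Every mode has $a_j\ge a\varepsilon_j$ and $\gamma_j\ge\gamma\varepsilon_j^4$ with $a,\gamma>0$, as in the soft potential model.
2. The function $G_j$, extended by zero outside $[0,\Theta-\varepsilon_j]$, is Lipschitz, and $G_j'$ has total variation at most $V\varepsilon_j$.

The second assumption describes a smooth two-phonon spectrum, with the usual frequency factor in the squared matrix element. The strength of disorder relative to anharmonicity is then measured by the dimensionless number

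$$\eta=\frac{(a^2\gamma)^{1/3}}{V\sqrt\Theta}.$$

**Result 2.** *If $\eta\ge1.26$, the rates (3), (4) are of class 1. For any $\eta>0$, they are of class $p$ whenever $p\ge3$ and*

$$\eta\ge\frac Z2,\qquad Z=\frac{\xi_p^{3/2}}{\sinh^2\xi_p},\qquad \xi_p=\frac\pi4\cot\frac{\pi}{2p}-1.\tag{8}$$

*Thus, (5) holds at arbitrarily weak disorder, with $p=\ln(1/\eta)+O(\ln\ln(1/\eta))$ as $\eta\to0$.*

*Proof.* We omit the index $j$. Since $N(x)+\frac12=\frac12\coth(x/2T)$, the decay term is of class 1. It is enough to consider $\Gamma=a\varepsilon T^{3/4}+\gamma\varepsilon^4+\Gamma_c$, where $\Gamma_c$ is the second integral in (4). For $t>0$ and $\cos\varphi>0$, the inequality $X+Y\ge3(X^2Y/4)^{1/3}$ gives

$$a\varepsilon t^{3/4}\cos\varphi+\gamma\varepsilon^4\ \ge\ \left(\tfrac{27}{4}\cos^2\varphi\right)^{1/3}\eta V\varepsilon^2\sqrt{\Theta t}.\tag{9}$$

For the first statement, write

$$\Gamma_c=\int_0^\Theta H(x)\coth\frac{x}{2T}\,dx,\qquad H(x)=\tfrac12[G(x)-G(x-\varepsilon)].$$

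We use the identities

$$\coth\frac x{2T}=\frac{2T}x+\sum_{k\ge1}\frac{4xT}{x^2+4\pi^2k^2T^2},\qquad T^m=\frac2\pi\cos\frac{\pi m}2\int_0^\infty\frac{s^m\,T\,ds}{T^2+s^2}\quad(|m|<1).$$

Substitute $x=2\pi ks$ in the $k$th term. All the integrals converge absolutely, and

$$\Gamma=BT+\frac2\pi\int_0^\infty\left[a\varepsilon s^{3/4}\cos\frac{3\pi}8+\gamma\varepsilon^4+R(s)\right]\frac{T\,ds}{T^2+s^2},\tag{10}$$

$$B=\int G(x)\left(\frac1x-\frac1{x+\varepsilon}\right)dx\ge0,\qquad R(s)=2\pi s\sum_{k\ge1}H(2\pi ks).$$

The function $R$ vanishes for $s>\Theta/2\pi$. For smaller $s$, it is a Riemann sum with step $2\pi s$ for $\int H\,dx=0$. Its modulus is therefore at most the step times the total variation of $H$. That variation is $\frac12\int|G'(x)-G'(x-\varepsilon)|\,dx\le V\varepsilon^2/2$. Hence,

$$|R(s)|\le\pi sV\varepsilon^2\le\sqrt{\pi/2}\;V\varepsilon^2\sqrt{\Theta s}.$$

At $\varphi=3\pi/8$, the numerical factor in (9) exceeds $0.996$, and $0.996\times1.26>\sqrt{\pi/2}$. The bracket in (10) is thus nonnegative. Since $T/(T^2+s^2)$ is of class 1, so is $\Gamma$.

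For the second statement, put $\alpha=\pi/2p\le\pi/6$ and write

$$N(x)-N(x+\varepsilon)=\int_x^{x+\varepsilon}g\!\left(\frac{x'}{2T}\right)\frac{dx'}{x'},\qquad g(y)=\frac y{2\sinh^2y}.$$

By conjugation symmetry, we may take $y=\xi+i\upsilon$ with $0\le\upsilon\le\xi\tan\alpha$. If $\xi\le\xi_p$, then

$$0\le\arg\sinh y=\arctan(\coth\xi\,\tan\upsilon)\le\upsilon\coth\xi\le(1+\xi)\tan\alpha\le\pi/4,$$

so $\operatorname{Re}g\ge0$. If $\xi>\xi_p$, we use $|\sinh y|\ge\sinh\xi$, $|y|\le\xi/\cos(\pi/6)$, and the decrease of $\xi^{3/2}/\sinh^2\xi$. They give $|g|\le0.621\,Z\,|y|^{-1/2}$.

Assumption 2 implies $G(x)\le V\varepsilon x/2$. Consequently,

$$\operatorname{Re}\Gamma_c\ge-0.621\,Z\varepsilon\sqrt{2|T|}\int_0^\Theta G(x)\,x^{-3/2}dx\ge-0.88\,ZV\varepsilon^2\sqrt{\Theta|T|}.$$

By (9) with $\varphi=\pi/8$, the real part of the other two terms is at least $1.79\,\eta V\varepsilon^2\sqrt{\Theta|T|}$. The sum is nonnegative under (8). Finally, $\xi_p=p/2-1+O(1/p)$, which gives the stated growth of $p$. ∎

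### The smeared maximum

Let $n(T)=d\ln\kappa/d\ln T$ be the local exponent.

**Result 3.** *Under the hypothesis of Result 1, the quantity $(n+p)T^{2p}$ is nonnegative and never decreases with temperature. If $\kappa$ has a maximum at $T_m$, then, for all $T>0$,*

$$\kappa(T)\ge\kappa(T_m)\,x\,e^{(1-x^2)/2},\qquad x=(T_m/T)^p.\tag{11}$$

*At the maximum,*

$$-\frac{d^2\ln\kappa}{d(\ln T)^2}\le p^2+K,\qquad K\approx0.8435.\tag{12}$$

*The constant $K$, defined in (14), is the smallest possible.*

*Proof.* The Laplace transform $f(w)$ is nonincreasing, and $\ln f$ is convex by the Cauchy–Schwarz inequality. The first statement follows from

$$-\frac{d\ln f}{dw}=\frac{(n+p)\,T^{2p}}{2p}.$$

Inequality (11) states that $\ln f$ lies above its tangent at a point where $n=0$.

For (12), put $y=\varepsilon/2T$, $q_k=y^2/\pi^2k^2$, and $\partial=y\,d/dy$. Define

$$\sigma=-\partial\ln c=2(y\coth y-1)=4\sum_{k\ge1}\frac{q_k}{1+q_k},\qquad S=\partial\sigma=\sigma+2-2c=8\sum_{k\ge1}\frac{q_k}{(1+q_k)^2}.\tag{13}$$

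The series show that $0<S\le2\sigma$. Also, $\partial S=S+2\sigma c$, so $dS/d\sigma=1+2\sigma c/S$. Since

$$\partial\ln\frac{\sigma c}S=\frac S\sigma-1-\frac{\sigma(\sigma+2)}S\le-\frac\sigma2<0,$$

$S$ is a concave function of $\sigma$.

The integrand of (7) has the logarithmic slope $\sigma-t$, where $t=p\,(T^{2p}-s^2)/(T^{2p}+s^2)$. The derivative of this slope with respect to $\ln T$ is $-S-p^2+t^2$. Differentiation under the integral is allowed, since every completely monotone $h$ obeys $|h^{(m)}(w)|\le(2m/ew)^m\,h(w/2)$. Let $\langle\cdot\rangle$ be the average weighted by the contributions to (7). Then

$$n=\langle\sigma\rangle-\langle t\rangle,\qquad \frac{dn}{d\ln T}=\operatorname{Var}(\sigma-t)-\langle S\rangle-p^2+\langle t^2\rangle.$$

At $n=0$, we have $\langle t^2\rangle\ge\langle\sigma\rangle^2$, and concavity gives $\langle S\rangle\le S(\langle\sigma\rangle)$. This proves (12) with

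$$K=\max_{\sigma\ge0}\,[S(\sigma)-\sigma^2].\tag{14}$$

At $y=1.18$, formulas (13) give $\sigma=0.85213$, $S=1.56961$, and $S-\sigma^2=0.84348$. The derivative of $S-\sigma^2$ there is $-0.008$, and its second derivative is everywhere below $-2$. The maximum therefore exceeds this value by less than $2\times10^{-5}$.

The maximizing $\sigma$ is smaller than 1. Hence, a single term of (7) can be chosen to have this $\sigma$ and $t=\sigma$ at $T_m$, and it gives equality in (12). In (1), such a term is the limit of two nearly degenerate modes with small rates $\propto T^p$. ∎

The function $xe^{(1-x^2)/2}$ equals $1/2$ at $x=0.319$ and $x=1.922$. For $p=1$, the conductivity thus stays above half its peak value from $0.521\,T_m$ to $3.13\,T_m$, a temperature ratio greater than 6. This holds for any spectrum and any number of heat transfer channels. The restriction weakens as $\eta\to0$, which is consistent with the sharp phonon peak of ordered crystals.

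### The acoustic channel

For acoustic phonons, there is also a bound on the curvature from the other side.

**Result 4.** *Let*

$$\kappa_{\rm ac}\propto\int_0^{\Theta_D}\frac{c(\varepsilon/2T)\,\varepsilon^2\,d\varepsilon}{b\,\varepsilon\tanh(\varepsilon/2T)+\sum_id_i\,\varepsilon^{k_i}T^{m_i}},\qquad b,d_i>0,\quad \Theta_D\le\infty.$$

*The finite sum contains the soft potential terms $\varepsilon T^{3/4}$ and $\varepsilon^4$, together with any other power-law rates. Then $n(T)$ never increases, and $\kappa_{\rm ac}$ has exactly one maximum.*

*Proof.* With $\ln\varepsilon$ as the integration variable, the integrand is

$$\frac{\varepsilon^2\,c(y)\coth y}{b+\coth y\,\sum_id_i\,\varepsilon^{k_i-1}T^{m_i}}.$$

The function $\partial\ln\coth y=-2y/\sinh2y$ increases with $y$. The denominator is thus a sum of log-convex functions of $(\ln\varepsilon,\ln T)$ and is itself log-convex. For the numerator, the series (13) gives

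$$\partial\ln(c\coth y)=2-4y\coth y+2y\coth2y=-1-24\sum_{k\ge1}\frac{q_k^2}{(1+q_k)(1+4q_k)},$$

which decreases with $y$. The integrand, including the cutoff, is therefore jointly log-concave. By Prékopa's theorem [19], integration over one variable preserves log-concavity, so $n$ never increases.

Keeping only the tunneling term in the denominator shows that $\kappa_{\rm ac}\le{\rm const}\cdot T^2$. Keeping only the other two soft potential terms shows that $\kappa_{\rm ac}\le{\rm const}\cdot T^{-1/4}$. Hence, a maximum exists. It cannot occupy an interval, because $\kappa_{\rm ac}$ is analytic by Result 1 with $p=\max_i(1,|m_i|)$. ∎

A second maximum, such as that of freon 112 [1], therefore cannot be obtained by adding power-law scattering rates to the soft potential model.

### Accuracy of the dependence $A/T+C$

In the classical limit, the linearized Peierls–Boltzmann equation with the full collision operator [20] gives

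$$\kappa(T)=C_0+v^{\mathsf T}(M_0+TM_1)^{-1}v.\tag{15}$$

The symmetric positive semidefinite matrices $M_0$ and $M_1$ describe elastic and three-phonon collisions, and $v$ represents the heat current. The sum $M_0+M_1$ is taken to be positive definite after removal of the conserved energy. An optional constant $C_0\ge0$ accounts for a saturated diffusive channel.

**Result 5.** *For every conductivity (15) and every interval $[T_1,rT_1]$ with $r>1$, there are $A,C\ge0$ such that, throughout the interval,*

$$\left|\frac{A/T+C}{\kappa(T)}-1\right|\le\delta(r)=\frac{(\sqrt r-1)^2}{r+6\sqrt r+1}.\tag{16}$$

*No smaller bound is valid for all such conductivities.*

*Proof.* Diagonalizing the two quadratic forms simultaneously turns (15) into a positive combination of a constant and terms $1/(T+s)$ with $s\ge0$. Put

$$T_0=T_1\sqrt r,\qquad A_s=\frac{T_0^2}{(T_0+s)^2},\qquad C_s=\frac s{(T_0+s)^2}.$$

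Since $s/(T_0+s)^2\le1/4T_0$, we have on the interval

$$1\le\left(\frac{A_s}T+C_s\right)(T+s)=1+\frac{s\,(T-T_0)^2}{T\,(T_0+s)^2}\le\chi,\qquad\chi=\frac{(\sqrt r+1)^2}{4\sqrt r}.$$

Summing the approximations and multiplying by $2/(1+\chi)$ gives (16), because $\delta=(\chi-1)/(\chi+1)$.

For sharpness, take $\kappa=1/(T+T_0)$. For any $A$ and $C$, the ratio $\rho=(A/T+C)/\kappa$ satisfies $\rho(T_1)+\rho(rT_1)=2\chi\rho(T_0)$. A uniform error $\delta'$ then requires $1+\delta'\ge\chi(1-\delta')$, that is, $\delta'\ge\delta$. ∎

For 50–130 K, formula (16) gives $\delta=2.83\%$. In the classical regime, a good fit by $A/T+C$ is thus guaranteed at any strength of elastic scattering. Such a fit does not by itself identify two channels. In the last example, $C$ supplies half of the fitted value at $T_0$, although $C_0=0$.

### Comparison with the published data

Law (6) gives two simple tests without adjustable parameters.

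First, Result 3 requires $(n+1)T^2\ge T_m^2$ above the maximum. The dependence $A/T+C$ can therefore have the correct logarithmic slope only where

$$\frac{CT^3}{A+CT}\ge T_m^2.\tag{17}$$

Equality defines the lowest possible onset temperature $T_{\min}$. In particular, a maximum excludes $C=0$.

Second, for any $T_1<T_2<T_3$, the convexity of $\ln f$ gives

$$Q=\frac{T_2\kappa(T_2)}{[T_1\kappa(T_1)]^{\lambda}\,[T_3\kappa(T_3)]^{1-\lambda}}\le1,\qquad\lambda=\frac{T_2^{-2}-T_3^{-2}}{T_1^{-2}-T_3^{-2}}.\tag{18}$$

A common calibration factor cancels in $Q$.

Both tests are applied in Table 1 to the fits reported in [1], not to the raw data. The ratio $Q$ is evaluated at 30, 60, and 90 K, so that $\lambda=5/32$. The value at 30 K comes from the plateau power law of [1]. No such law was given for cyclohexene, and no $A$ or $C$ was given for protonated ethanol.

**Table 1.** Parameters of [1] and the tests (17) and (18)

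| Substance | $T_m$, K | $\kappa(30\,{\rm K})$, W/(m·K) | $A$, W/m | $C$, W/(m·K) | $T_{\min}$, K | $Q$ |
|---|---|---|---|---|---|---|
| C₂D₅OD | 50 | 0.264 | 1 | 0.251 | 52 | 0.81 |
| C₆H₁₁OH | 30 | 0.232 | 2 | 0.19 | 34 | 0.82 |
| C₆H₁₁CN | 30 | 0.257 | 2 | 0.18 | 34 | 0.80 |
| C₆H₁₀ | 17 | – | 3.9 | 0.21 | 23 | – |
| (CFCl₂)₂ | 50 | 0.150 | 9.5 | 0 | none | **1.12** |

The first four substances pass the tests that apply to them. Their values of $T_{\min}$ are compatible with the reported onsets, which lie just above the maximum for deuterated ethanol and at 30–40 K for the cyclic substances.

Freon 112 fails both tests. With $T_1=40$ K, the ratio rises to $Q=1.14$. Removing this discrepancy would require a change of more than 6% in at least one of the three values. If the fits are more accurate than that, no vibrational spectrum with class 1 scattering can reproduce them.

This excludes the ordinary phonon-phonon mechanism, with rates linear in $T$, as the explanation of the $A/T$ fall in freon 112. The remaining candidates include four-phonon processes, three-phonon processes outside the conditions of the first part of Result 2, thermal expansion, and the activated molecular motion known in this substance [21]. The tests do not distinguish among them.

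The results are statements about the transport theories (1), (2), and (15). They do not cover inelastic repopulation of modes in the quantum regime, and they do not predict $A$ or $C$ for a given substance. The parameter $\eta$ has not been determined for the six glasses.

## 4. Conclusion

The two separate regularities known for orientational glasses have been extended to a single law that holds at all temperatures: $T\kappa(T)$ is completely monotone in $T^{-2}$. It follows from the Wigner conductivity with soft potential scattering and phonon-phonon rates linear in $T$. It also holds for quantum three-phonon rates with a smooth spectral density when $\eta\ge1.26$. At any weaker disorder, it survives in the form (5), with an explicit exponent $p$.

The law explains why the maximum is smeared and gives a sharp limit on its curvature. The acoustic channel has exactly one maximum, and $A/T+C$ holds in the classical Peierls–Boltzmann regime with the optimal error (16). Of the five published high-temperature fits, only that for freon 112 fails the tests, which points to an additional mechanism in this substance above 60 K.
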